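# From lagged synchronization to chaos in Oregonators coupled to an oscillating bath: a proof of the period-doubling route

Claude

*Autonomous unpublished manuscript*

**Abstract**

Oregonators driven through the activator by an identical oscillator have been seen numerically to lock with a phase lag, double their period and become chaotic as the coupling grows. We prove this scenario when the time scales are well separated and the driver follows a canard cycle. With the coupling measured in an explicit, exponentially small unit $C_*$, the return map of a unit converges to the Gompertz map $\xi\mapsto-r\xi\ln\xi$, where $r=C/C_*$. This yields the lag, the first doubling at $C\sim2C_*$, stable oscillations of every period $2^n$, and strange attractors for a set of couplings of positive measure. The mean of a population of chaotic units becomes periodic. In the limit, its period drops from two to one beyond $r\approx2.58$.

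## I. Introduction

Coupling identical chemical oscillators more strongly does not always bring them closer to synchrony. Berenstein [1] simulated Oregonator units that exchange their activator with a large oscillating bath. Raising the coupling gave locking with a lag, then periods two and four, and then chaos. The sum over the chaotic units stayed regular, first with period two and later with period one. These observations came without a proof or formulas for the thresholds.

Chaos has been proved for diffusively coupled systems near degenerate equilibria [2, 3] and for relaxation oscillators under strong external forcing [4, 5]. Closer to our problem are canard cycles, which follow a repelling branch of a nullcline and occur in the Oregonator [6]. Very small forcing was found to make them chaotic in a piecewise linear van der Pol circuit [7], and their synchronization has been studied by numerical continuation [8]. Logarithmic return maps, and their use with the Wang–Young theory of strange attractors [9], are known from forced homoclinic loops, through the work of Afraimovich and Shilnikov and of Wang and Ott [10]. None of these results covers the model of [1]. There the forcing cannot be chosen: it is a copy of the oscillator, with jumps on the fast time scale.

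Can the route be derived from the equations? Here we derive it, with its thresholds, in the slow–fast limit. Section II sets up the model, Section III states and proves the results, Section IV discusses their scope, and Section V concludes.

## II. The model

Let $x$ be the activator, $z$ the catalyst and $y=fz$. Each unit of [1] obeys

$$\varepsilon\dot x=g(x)(\varphi(x)-y)+\varepsilon C(x_b-x),\qquad \dot y=fx-y,\tag{1}$$

where $g=(x-q)/(x+q)$ and $\varphi=x(1-x)/g$. The bath $(x_b,y_b)$ solves (1) with $C=0$.

We have $\varphi'=Q/(x-q)^2$, with $Q=-2x^3+(1+2q)x^2-2q(1-q)x-q^2$. Fix $0<q\le0.07$, which includes the value $0.017$ of [1]. Since $Q$ is negative at $0,q,1$ and positive at $1/4$, its roots satisfy $-m_1<0<q<x_0<x_1<1$. Put $y_0=\varphi(x_0)$, $f_0=y_0/x_0$ and $a=g\varphi'$. Then

$$f_0x-\varphi=\frac{x(x-x_0)(x+m_2)}{x-q},\qquad m_2=\frac{q(f_0+1)}{x_0},$$

so that

$$V(x):=\frac{f_0x-\varphi}{a}=\frac{x(x+m_2)(x+q)}{2(x_1-x)(x+m_1)}.\tag{2}$$

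For $f=f_0$ the slow flow on the nullcline is $\dot x=gV$. Both $V$ and $V/(x+q)$ are positive and increasing on $(q,x_1)$.

Fix any $Y\in(y_0,\varphi(x_1))$. Let $x_a\in(q,x_0)$ and $x_r\in(x_0,x_1)$ solve $\varphi=Y$. They lie on the attracting and repelling branches. A subscript $0$, $a$ or $r$ on $g$ or $V$ denotes the value at the corresponding point. The singular canard cycle runs along the nullcline from $x_a$ through the fold $x_0$ to $x_r$, and then jumps back. The contraction and expansion along its two branches are

$$I_a=\int_{y_0}^Y\frac{dy}{V(x_a(y))},\qquad I_r=\int_{y_0}^Y\frac{dy}{V(x_r(y))}.$$

Since $V$ increases, $I_a>I_r>0$.

The fold is a nondegenerate canard point. By the canard explosion theorem [11], there is $f=f_0+O(\varepsilon)$ for which the uncoupled system has a periodic orbit $\Gamma$ that tends to the singular cycle as $\varepsilon\to0$. **We take this $f$ and place the bath on $\Gamma$.**

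Let $T$ be the period. The bath crosses $x=x_0$ near the fold at $t=0$, and again during its jump, at time $t_J\in(0,T)$ and height $y_J\to Y$. We use

$$\alpha=a'(x_0)g_0V_0=1-x_0,\qquad \ell=\ln(1/\varepsilon),\qquad E(t)=\exp\Big(-\int_0^t\big(a(x_b)/\varepsilon-1\big)\,dt'\Big),$$

$$\beta_r=\frac{V_r}{f_0x_r-Y},\qquad \beta=\beta_r+\frac{V_r}{Y-f_0x_a},$$

$$\chi=g_rV_r-g_0V_0+(1-g_0'V_0)(x_r-x_0).$$

The letters $K,c$ denote positive constants independent of $\varepsilon$.

## III. Results

The table gives the phase diagram in the limit $\varepsilon\to0$. Its boundaries depend on neither $q$ nor $Y$.

| $r=C/C_*$ | Behavior |
|---|---|
| $0<r<2$ | Locking with a lag |
| $2<r<r_2\approx2.395$ | Stable period two |
| $r_2<r<r_m\approx2.58$ | Two alternating groups; includes chaos in $2^n$ bands for each $n\ge1$ |
| Just above $r_m$ | Includes chaos in one band, with a mean of period one |

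**Theorem 1 (return map).** *We have $\chi>0$. There are a lag $\theta_*=t_J-(1+o(1))\sqrt{\varepsilon\ell/\alpha}$ and a coupling*

$$C_*=(1+o(1))\,\frac{g_0V_r(Y-y_0)}{\sqrt{2\pi}\,\beta\chi V_0}\,\frac{E(t_J)}{\varepsilon^2\sqrt\ell},\qquad \varepsilon\ln C_*\to-I_r,\tag{3}$$

*with the following property. Let $C=rC_*$, and write the time $s$ and height $y$ at which a jumping unit crosses $x=x_0$ as*

$$s=\theta_*+t_J+\varepsilon\big[\beta(u-1/r)+\beta_r\eta\big]\pmod T,\qquad y=y_J+\varepsilon V_r\eta.\tag{4}$$

*Then the map $R$ from one jump to the next satisfies*

$$R(u,\eta)\longrightarrow\big(u+\eta,\,-\ln(r(u+\eta))\big)$$

*with all derivatives in $(u,\eta,r)$, on compact subsets of $\{r>0,\ u+\eta>0\}$. On such a set $\det DR$ is positive and exponentially small, and its values have bounded ratios.*

With $\zeta=\eta+\ln(ru)$, the limit is

$$(u,\zeta)\mapsto(G(u)+\zeta,\,0),\qquad G(u)=u-\ln(ru).\tag{5}$$

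The substitution $\xi=e^{-u}$ turns $G$ into the Gompertz map.

Fix $r_0\in(0,1)$. For $r_0\le r\le2.6$, the convex function $G$ has minimum $1-\ln r>0.044$. It maps $J=[0.04,u_+]$ into its interior whenever $u_+$ is large. Hence $R$ maps $D=\{u\in J,\ |\zeta|\le d\}$ into its interior for small $d$ and $\varepsilon$.

**Theorem 2 (the route).** *Each statement holds for sufficiently small $\varepsilon$, locally uniformly in the indicated range of $r$.*

*(a) The in-phase solution $x=x_b$ is unstable for $r>0$. For $r_0\le r<2$, all units starting in $D$ converge to one $T$-periodic solution, which lags the bath by $\theta_*+o(\varepsilon)$.*

*(b) This solution undergoes a supercritical period doubling at $r=2+o(1)$. For $2<r<r_2$ there is a stable $2T$-periodic solution with jump heights $y_J\pm\varepsilon V_r(\omega+o(1))$. Here $\omega>0$ solves $r=2\sinh\omega/\omega$, and $r_2$ is determined by $\omega^2=1+4/r^4$.*

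*(c) There is $r_m\in(2.5,2.6)$ such that, for $2<r<r_m$, $R$ maps two disjoint regions into each other. For $r>r_m$, $R^4$ has a compact invariant set that factors onto the full shift on two symbols.*

*(d) Fix $r'\in(r_m,2.6]$. For every $n\ge1$, a stable solution of least period $2^nT$ loses stability through the multiplier $-1$ as $r$ increases through some value below $r'$. The bound on $\varepsilon$ is independent of $n$.*

*(e) For every $n\ge0$ there is $r^{(n)}$ at which $G$ is chaotic on a cycle of exactly $2^n$ disjoint intervals, called bands. We have $r_2<r^{(n)}<r_m$ for $n\ge1$, and $r^{(0)}>r_m$ can be taken arbitrarily close to $r_m$. Each small neighborhood of $r^{(n)}$ contains a set $\Delta_\varepsilon$ of positive measure on which $R|_D$ has a unique ergodic Sinai–Ruelle–Bowen (SRB) measure $\mu$. This measure has a positive Lyapunov exponent and gives the time averages of almost every point of $D$.*

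For the collective behavior, we draw the initial states of the units independently from a density and let their number tend to infinity.

**Theorem 3 (the population).**

*(a) For fixed small $\varepsilon$ and $r\in\Delta_\varepsilon$, there are a multiple $N$ of $2^n$ and a subset of $D$ of positive area with the following property. For every initial density carried by this subset, the mean concentration approaches an $NT$-periodic function.*

*(b) Take any initial density on $D$, and let $\varepsilon\to0$ and $r\to r^{(n)}$. The mean of $u$ at the $j$-th jump has a limit. As $j\to\infty$, these limits approach a sequence of period $2^n$. The least period is $2^n$ if the initial values of $u+\eta$ lie in one band.*

### A. The uncoupled motion

Define $X$ by $dX=dx/g$. The first equation of (1) becomes

$$\dot X=W+CP,\qquad W=\frac{\varphi-y}{\varepsilon},\qquad P=\frac{x_b-x}{g}.$$

For $C=0$ the divergence in $(X,y)$ is $a/\varepsilon-1$. With $U=W-V(x)$, differentiation gives

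$$\dot y=aW-\varepsilon\dot W=aV+\varepsilon W+(f-f_0)x,\tag{6}$$

$$\varepsilon\dot U=aU-\varepsilon\rho,\qquad \rho=(1+gV')W+(f-f_0)x/\varepsilon.\tag{7}$$

Start at $(x_0,y)$ with $y$ near $Y$, and follow the solution forward or backward until it next meets $x=x_0$. We call the resulting arcs *half-orbits*.

**Lemma 1.** *For $C=0$ both half-orbits exist and converge to the corresponding halves of the singular cycle of height $y$. At time distance $t'$ from the starting point,*

$$|U|\le K\sqrt\varepsilon+K\varepsilon^{-1}e^{-ct'/\varepsilon}.\tag{8}$$

*Proof.* Consider the forward half. Regular perturbation in the fast time shows that after a time $L\varepsilon$, with $L$ large, the solution is close to $(x_a(y),y)$ and $\varepsilon|U|$ is small. There $a\le-c$ and $|\rho|\le K(1+|U|)$, so by (7) $U$ decays at rate $c/\varepsilon$ to $O(\varepsilon)$. This transient moves $x$ only slightly.

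Afterwards $x$ increases at a speed bounded below, as long as $U$ is small. While $x\le x_0-\sqrt\varepsilon$ we have $a\le-c\sqrt\varepsilon$, so (7) preserves the bound $|U|\le K\sqrt\varepsilon$ for large $K$. The remaining distance takes time $O(\sqrt\varepsilon)$. Since $a\le0$ there, $|U|$ grows by at most $O(\sqrt\varepsilon)$. The backward half is treated in the same way, using $a\ge0$. ∎

In particular $E(t)\le Ke^{-ct^2/\varepsilon}$ on $[t_J-T,t_J]$. Near $t=0$ we have $a(x_b)=\alpha t+O(t^2+\sqrt\varepsilon|t|)$. Therefore $E=(1+o(1))e^{-\alpha t^2/2\varepsilon}$ when $t=O(\sqrt{\varepsilon\ell})$.

### B. The lag

The effect of the bath on a unit that lags it by $\theta$ will be measured by

$$M(\theta)=\int_{t_J-T}^{t_J}E\,\dot y_b\,P\,dt,\qquad P=\frac{x_b(t+\theta)-x_b(t)}{g(x_b(t))}.$$

**Lemma 2.** *We have $\chi>0$, and $M$ has a zero $\theta_*$ of the form given in Theorem 1, with*

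$$M'(\theta_*)=-(1+o(1))\frac{V_0\chi}{g_0}\,\varepsilon\sqrt{2\pi\ell}.\tag{9}$$

*The function $M(\theta_*+\varepsilon\vartheta)/(\varepsilon M'(\theta_*))$ tends to $\vartheta$ with all derivatives on bounded sets. Also $M'(0)\ge c\varepsilon^{3/2}$.*

*Proof.* Direct calculation gives

$$\chi=(x_r-x_0)+g_r(V_r-V_0)-\frac{2qV_0(x_r-x_0)^2}{(x_r+q)(x_0+q)^2}.$$

Since $V/(x+q)$ increases, $V_r-V_0\ge V_0(x_r-x_0)/(x_0+q)$. Also $x_r-q>2q(x_r-x_0)/(x_0+q)$. So the second term exceeds the subtracted one, and $\chi>0$.

By (6), $E\dot y_b=\varepsilon\,[EW-\tfrac d{dt}(EW)]$. Integrating by parts,

$$M=\varepsilon\int\frac{EW}{g}\Big[\dot x_b(t+\theta)-\dot x_b(t)+(1-g'W)\big(x_b(t+\theta)-x_b(t)\big)\Big]dt.\tag{10}$$

Here and in the rest of this proof we omit boundary terms and the region $|t|>\delta$, for a small fixed $\delta$. Both are exponentially small.

Put $\theta=t_J-\tau$ with $\tau>0$ and $e^{-\alpha\tau^2/2\varepsilon}=\kappa\sqrt\varepsilon$, where $\kappa$ lies in a compact subset of $(0,\infty)$. Then $\tau\sim\sqrt{\varepsilon\ell/\alpha}$.

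Split $\dot x_b(t+\theta)$ into $gV$ and $gU$. By Lemma 1, the second part consists of an $O(\sqrt\varepsilon)$ remainder and a spike at $t=\tau$, whose integral tends to $-(x_r-x_a)$. In the variable $\sigma=(t-\tau)/\varepsilon$ the spike has density at most $Ke^{-c|\sigma|}$. Meanwhile $E(t)/E(\tau)$ tends to $1$ for fixed $\sigma$ and is at most $Ke^{K\tau|\sigma|}$. Dominated convergence therefore lets us evaluate the weight multiplying the spike at $t=\tau$.

The bounded terms of (10) are concentrated on $t=O(\sqrt\varepsilon)$, where $x_b(t+\theta)\to x_r$. Adding the two contributions gives

$$M=\varepsilon^{3/2}\frac{V_0}{g_0}\Big[\chi\sqrt{2\pi/\alpha}-\kappa(x_r-x_a)+o(1)\Big].$$

Thus $M$ has a zero $\theta_*$ at which $\kappa(x_r-x_a)\to\chi\sqrt{2\pi/\alpha}$.

Next, $M'=\int k(t)\dot x_b(t+\theta)\,dt$, with $k=E\dot y_b/g$. By (6), $\int|k|=O(\varepsilon)$, while $k(\tau)\sim\alpha\tau\kappa\sqrt\varepsilon\,V_0/g_0$ has order $\varepsilon\sqrt\ell$. So the spike dominates, and $M'\sim-(x_r-x_a)k(\tau)$. This proves (9).

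For the higher derivatives, note that $\varepsilon\partial_t$ preserves smooth functions of $(x,y,W)$, by (6). Applied to a function of $(x,y)$ alone, it gains a factor $\varepsilon$. Hence, for $i\ge1$,

$$(\varepsilon\partial_t)^ik=E\big[(-a)^i\dot y_b/g+O(\varepsilon)\big]=O\big((t^2+\varepsilon)E\big).$$

Move $j-1$ derivatives onto $k$ by parts. For $j\ge2$ and $\theta-\theta_*=O(\varepsilon)$ this gives $\varepsilon^{j-1}M^{(j)}=O(\varepsilon^{3/2}\ell)=o(|M'(\theta_*)|)$, which proves the convergence statement.

Finally, the integration by parts that gave (10) also gives

$$M'(0)=\varepsilon\int EW\big[(1+gV')W+\dot U\big]dt.$$

By (7), $\frac d{dt}(e^{-t}EU)=-e^{-t}E\rho$, and by (8), $\rho=\rho(0)+O(|t|+\sqrt\varepsilon)$. Integration over $[-\delta,\delta]$ shows that $\rho(0)=O(\sqrt\varepsilon)$. Integration from $t$ to the nearer endpoint then gives $U=O(\varepsilon)$ for $|t|\le\delta/2$, so $\dot U=O(|t|+\sqrt\varepsilon)$ there. Consequently

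$$M'(0)\sim\varepsilon^{3/2}\sqrt{2\pi/\alpha}\;V_0^2(1+g_0V_0')>0.\qquad∎$$

### C. Proof of Theorem 1

We join, at the fold, the forward half-orbit from one jump to the backward half-orbit from the next. For a jump at time $s$ and height $y$, let the forward $(+)$ and backward $(-)$ halves end at times $\theta^\pm=s\pm T^\pm$ and heights $h^\pm$.

Call a family of functions *tame* if it and each of its derivatives are bounded by powers of $1/\varepsilon$. Call it *negligible* if it and each of its derivatives are $O(e^{-c/\varepsilon})$. The constants may depend on the order of the derivative. By the interpolation inequalities for derivatives, a tame family that is exponentially small in the supremum norm is negligible.

*Step 1: tameness.* Along an uncoupled half-orbit, the speed in $(X,y)$ lies between $c$ and $K/\varepsilon$. In the direction toward the fold, the integral of the divergence over any subarc is bounded above. The variational equation is triangular in the orthonormal frame tangent to the orbit. Its diagonal solutions are a ratio of speeds, and the inverse ratio times the exponential of that integral. Its off-diagonal coefficient is $O(1/\varepsilon)$. The propagator is therefore polynomially bounded.

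If $C$ is exponentially small, variation of constants shows that the coupled solution stays exponentially close to the uncoupled one and has the same propagator bound. Induction on the higher variational equations shows that it is tame in $(y,s,C)$. The final crossing is transversal, since $W\to V_0$ there. Taylor's formula gives

$$T^\pm=T_0^\pm(y)+C\cdot\text{tame},\qquad h^\pm=h_0^\pm(y)+Ch_1^\pm(y,s)+C^2\cdot\text{tame}.$$

*Step 2: the uncoupled terms.* Let $\Lambda^\pm(y)=\mp\int(a-\varepsilon)\,dt$, integrated over the half-orbit in increasing time. By Lemma 1, $\Lambda^+\to I_a$ and $\Lambda^-\to I_r$, both evaluated at height $y$. Liouville's formula gives

$$(h_0^\pm)'(y)=-\frac{y-y_0}{\varepsilon W^\pm}\,e^{-\Lambda^\pm(y)/\varepsilon},\qquad W^\pm=\frac{y_0-h_0^\pm(y)}{\varepsilon}.\tag{11}$$

Since $h_0^\pm(y_J)=y_b(0)$, the differences $h_0^\pm-y_b(0)$ are negligible. So are $W^\pm-W_b$, where $W_b$ is the value of $W$ on $\Gamma$ at $t=0$. Now apply Gronwall's inequality with Lipschitz constant $K/\varepsilon$. During a sufficiently short fixed time next to the fold, each half-orbit is exponentially close to a time shift of $\Gamma$.

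We claim that all derivatives of $T_0^\pm$ and $\Lambda^\pm$ are bounded uniformly in $\varepsilon$. Cut the half-orbit at time distance $L\varepsilon$ from the jump, and at a fixed height $y_c$ just above $y_0$.

- The first piece is regular in the fast time, so its contributions and its endpoint have bounded derivatives. Let $y_1$ be its final height.
- On the middle piece, write the height as $y_1+\sigma(y_c-y_1)$ with $0\le\sigma\le1$. Then $\varepsilon\,dx/d\sigma=H(x,\sigma,y_1)$, where $H=(y_c-y_1)g(\varphi-y)/(fx-y)$. For large $L$ the denominator is bounded away from zero and $H_x\le-c$. The scalar variational equations then give bounded derivatives of every order. The contributions to $T_0^\pm$ and $\Lambda^\pm$ are integrals over $\sigma$ of smooth functions of $(x,\sigma,y_1)$.
- The last piece contributes the same amounts as on $\Gamma$, up to negligible terms.

This proves the claim. The pointwise convergence from Lemma 1 therefore holds with all derivatives. The limiting derivatives of $T_0^-$, $T_0^+$ and $\Lambda^-$ at $Y$ are $1/(f_0x_r-Y)$, $1/(Y-f_0x_a)$ and $1/V_r$.

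In the rest of this proof, $o(1)$ includes all derivatives in the scaled variables (4). We obtain

$$\theta^-=\theta_*+\varepsilon\beta\big(u-1/r+o(1)\big),\qquad \theta^+=\theta_*+T+\varepsilon\beta\big(u+\eta-1/r+o(1)\big).\tag{12}$$

Put $B=(Y-y_0)V_rE(t_J)$. Integrating (11), and using $I_a>I_r$ for the second line, gives

$$\begin{aligned}W_b\big(h_0^--y_b(0)\big)&=-B\big(1-e^{-\eta}+o(1)\big),\\ W_b\big(h_0^+-y_b(0)\big)&=B\cdot\text{negligible}.\end{aligned}\tag{13}$$

*Step 3: the terms linear in $C$.* At $C=0$, the quantity $\nu=W\,\partial_Cy-\dot y\,\partial_CX$ satisfies

$$\dot\nu=(a/\varepsilon-1)\nu-\dot yP.$$

It vanishes at the jump and equals $W^\pm h_1^\pm$ at the fold. In the integral that solves this equation, the weight is exponentially small away from the fold. Near the fold we may replace the half-orbit by $\Gamma$, by Step 2. Hence, up to negligible terms,

$$W_bh_1^+=-\int_{t_J-T}^0E\dot y_bP\,dt,\qquad W_bh_1^-=\int_0^{t_J}E\dot y_bP\,dt,$$

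with lags $\theta^+$ and $\theta^-$ respectively. When the lags agree modulo $T$, we get $W_b(h_1^--h_1^+)=M$, up to a negligible term.

*Step 4: matching.* Define

$$C_*=\frac{B}{\varepsilon\beta|M'(\theta_*)|}.$$

By (9), this satisfies (3). Let bars denote the next jump. The two halves join when $\bar\theta^-+T=\theta^+$ and $\bar h^-=h^+$. By (12), (13) and Step 3, these conditions read

$$\bar u=u+\eta+o(1),\qquad e^{-\bar\eta}=1-\frac{CM(\theta^+)}{B}+o(1).$$

By Lemma 2, the last right-hand side is $r(u+\eta)+o(1)$. The implicit function theorem gives a solution $(\bar u,\bar\eta)$ with the stated limit. The joined orbit has no intermediate jump, so this solution is $R(u,\eta)$.

Liouville's formula for the flow in $(X,y,t)$ gives

$$\det DR=(1+o(1))\exp\frac{\Lambda^-(\bar y)-\Lambda^+(y)}{\varepsilon}.$$

The numerator tends to $I_r-I_a<0$ and varies by $O(\varepsilon)$ on the set considered. This proves Theorem 1. ∎

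### D. Synchronization and period doubling

We use the standard theory of interval maps [12]. In the coordinate $\xi$, the Schwarzian derivative of $G$ is

$$\frac{2u-5}{2\xi^2(u-1)^2},$$

which is negative for $u<5/2$. For $2.3\le r\le2.6$, the interval $J_0=[0.04,2.45]$ is mapped into its interior, because $G(0.04)<2.43$. Every orbit in $J$ enters $J_0$ after a bounded number of steps.

*Proof of Theorem 2(a, b).* Linearize the matching conditions at the exact solution $x=x_b$. Use $\eta$ and $\vartheta=\theta^-/(\varepsilon\beta)$ as coordinates. Up to negligible terms,

$$d\bar\vartheta=d\vartheta+(1+o(1))\,d\eta,\qquad d\bar\eta=(1+o(1))\,\frac{rM'(0)}{|M'(\theta_*)|}\,d\bar\vartheta.$$

By Lemma 2, one multiplier exceeds $1$ by at least $c\sqrt{\varepsilon/\ell}$. So the in-phase solution is unstable.

The only fixed point of $G$ is $p=1/r$, with multiplier $1-r$. On a two-cycle the values of $\ln(ru)$ sum to zero. Its points are thus $e^{\pm\omega}/r$, and the cycle condition is $r=2\sinh\omega/\omega$. There is no two-cycle for $r\le2$, and exactly one for $r>2$.

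For an interval map without two-cycles, every orbit converges to a fixed point [13]. So for $r<2$ a fixed iterate of (5) takes $D$ into a small neighborhood of the sink $(p,0)$. The same holds for $R$, which proves (a).

At $r=2$ the multiplier crosses $-1$ with nonzero speed and the Schwarzian is negative. This is a nondegenerate supercritical doubling, and it persists for $R$. The multiplier of the two-cycle is $1+r^2-2r\cosh\omega<1$. Since $\cosh^2\omega=1+r^2\omega^2/4$, it exceeds $-1$ exactly when $\omega^2<1+4/r^4$. On this cycle $\eta=\mp\omega$, which proves (b). ∎

The two phases of this cycle correspond to the two groups with alternating amplitudes described in [1].

*Proof of (c).* For $r>2$, let $\hat p>1$ be the second preimage of $p$. For $r<e$, the first images of the critical point $u=1$ are

$$u_1=1-\ln r,\qquad u_2=2u_1-1-\ln u_1,\qquad u_3=u_2-1-\ln u_2+u_1.$$

We have $\hat p-1-\ln\hat p=e^{u_1-1}-u_1>0.19$, so $\hat p>1.7$. If $u_2=\hat p$, it follows that $u_1<0.1$, and then

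$$\frac{d(u_3-p)}{du_1}=\Big(1-\frac1{u_2}\Big)\Big(2-\frac1{u_1}\Big)+1-p<0.$$

So $u_2$ crosses $\hat p$ at most once. At $r=2.5$ we have $u_2<1.7$. At $r=2.6$ we have $u_2>2$ and $u_3>0.45>p$. The crossing defines $r_m$.

Let $2<r<r_m$. For small $\kappa>0$, $G^2$ maps the interval $\{G\le p-\kappa\}$ into its interior, because $|G'(p)|>1$ and $u_2<\hat p$. This interval and its image lie on opposite sides of $p$. Thin rectangles around them give the two regions.

Let $r>r_m$. Then $G^2$ maps each of two disjoint subintervals of $[p,\hat p]$ monotonically onto $[p,\hat p]$, one increasingly and one decreasingly. This remains true for $r\ge e$. Of the four resulting branches of $G^4$, the inner two have domains in the interior of $[p,\hat p]$. Their covering relations are strict, so they persist for thin rectangles under $R^4$. This gives the shift. ∎

*Proof of (d).* We use the continuation idea of Yorke and Alligood [14]. At $r=r'$, consider the points whose $G^2$-orbits stay in $[p,\hat p]$. The critical point leaves this interval, so by Singer's theorem all cycles in this set repel. By Mañé's theorem the set is hyperbolic, and so it persists for $R$.

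Take a periodic itinerary of length $2^{n-1}$ that uses the decreasing branch exactly once. It gives a fixed point of $R^{2^n}$ with a multiplier below $-1$. Let $A=DR^{2^n}$ at this point. We may assume $0<\det DR<1/10$ throughout $D$.

Continue the point toward smaller $r$ for as long as $\operatorname{tr}A\le-1/2$. This is possible because $1$ is not an eigenvalue and the orbit stays in a compact part of the interior of $D$. The least period remains $2^n$. Otherwise $A=A_1^2$ with $0<\det A_1<1/10$, and then $\operatorname{tr}A\ge-2\det A_1>-1/2$.

By (a), the branch cannot reach $r=1$. It therefore reaches $\operatorname{tr}A=-1/2$. Along the branch, the orbit is a hyperbolic sink exactly when $1+\operatorname{tr}A+\det A>0$. This analytic function of $r$ is positive at the left end and negative at the right end, which proves (d). ∎

### E. Chaos and collective order

We use the following case of the theorems of Wang and Young [9].

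*Let a family of embeddings of a rectangle into its interior converge in $C^3$, jointly in the point and in a parameter $r$, to $(F_r(u,\zeta),0)$. Assume:*

1. *The Jacobians at different points have uniformly bounded ratios.*
2. *At $r=r_*$, the map $F_r(\cdot,0)$ sends the interval into its interior, has negative Schwarzian and only repelling cycles, and has a single critical point. This point is nondegenerate and lands on a cycle.*
3. *The difference between that iterate of the critical point and the continued periodic point has a simple zero at $r_*$.*
4. *$\partial_\zeta F\ne0$ at the critical point.*

*Then each family sufficiently close to the limit has a set of parameters of positive measure near $r_*$ with exactly one ergodic SRB measure. Almost every point of the rectangle is generic for it.*

*Proof of Theorem 2(e).* We work over $J_0$, in the coordinate $\xi$. Conditions 1 and 4 follow from Theorem 1 and (5). It remains to find parameters that satisfy 2 and 3.

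Say that $r\in(2.3,2.6)$ has *type $n$* if the entropy of $G$ lies strictly between $2^{-n-1}\ln2$ and $2^{-n}\ln2$, and the critical point lands on a repelling cycle of period $2^n$. All cycles then repel, by Singer's theorem.

Such a map is semiconjugate to the tent map with the same entropy. The turning point of that tent map cannot be periodic: its period would divide $2^n$, whereas in this entropy range it would be at least $3\cdot2^n$. The two maps therefore have the same nonperiodic kneading sequence and are conjugate on their cores [12]. In particular $G$ permutes $2^n$ disjoint bands, and $G^{2^n}$ is topologically mixing on each.

Parameters of every type exist. In each of these entropy ranges, the tent maps whose turning point lands on the $2^n$-cycle are dense. The entropy of $G$ is zero at $r=2.3$, where the two-cycle attracts. It equals $\frac12\ln2$ at $r_m$ and is larger beyond $r_m$. The intermediate value theorem for kneading sequences, together with the same conjugacy theorem, gives every type $n\ge1$ in $(r_2,r_m)$. It also gives type $0$ arbitrarily close above $r_m$.

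We now arrange condition 3. Let $r_*$ have type $n$. Near a point of the $2^n$-cycle, choose a linearizing coordinate that depends analytically on $r$, and let $\lambda(r)<-1$ be the multiplier. Let $\gamma(r)$ be the coordinate of the critical iterate that lands at this point when $r=r_*$.

The function $\gamma$ is not identically zero. Otherwise analytic continuation would make the critical orbit finite for all $r\in(0,e)$, whereas it is strictly increasing for $r<1$. So $\gamma$ vanishes at $r_*$ to a finite order $m$.

The $n$-th renormalization of $G$ has entropy above $\frac12\ln2$, so it has the horseshoe used in (c). This supplies a nearby point, with coordinate $w(r)\ne0$, that lands on the cycle without meeting the critical point. For large $j$ of suitable parity, the equation

$$\gamma(r)=\lambda(r)^{-j}w(r)$$

has a root $\tilde r_j$ with $0<|\tilde r_j-r_*|\le Ke^{-cj}$. At this root the logarithmic derivative of $\gamma\lambda^j/w$ is $m/(\tilde r_j-r_*)+O(j)\ne0$. So the critical point lands transversally. Entropy is continuous in the family, so $\tilde r_j$ still has type $n$ for large $j$.

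Take $r^{(n)}=\tilde r_j$. The Wang–Young theorem applies over $J_0$. Its conclusion extends to $D$, because every orbit of $D$ enters the smaller rectangle. ∎

*Proof of Theorem 3.* By the law of large numbers, population means are expectations with respect to the initial density.

(a) The measure $\mu$ is hyperbolic, since it has a positive exponent and $R$ contracts area. An ergodic hyperbolic SRB measure splits into finitely many cyclically permuted components, say $N$, each mixing for $R^N$ [15]. Small disjoint rectangles around the bands are mapped cyclically into one another. Almost all their points are generic for $\mu$, so they carry $\mu$. Hence $2^n$ divides $N$.

Choose a set of positive $\mu$-measure with local product structure, and take the union of its local stable curves. The stable lamination is absolutely continuous [16], and $\mu$ has densities on unstable curves. After discarding curves where the transverse density of $\mu$ vanishes, the union has positive area. Moreover, area and $\mu$ then induce equivalent measures on the family of curves.

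Given an initial density on this union, redistribute the mass on each curve according to the conditional measure of $\mu$. The result is absolutely continuous with respect to $\mu$, so its images under powers of $R^N$ converge weakly, by mixing. Points on one stable curve approach each other, so the original distribution has the same limit. The concentrations between jumps depend continuously on the state at a jump. This proves (a).

(b) By Theorem 1, the law of $u$ at the $j$-th jump tends to the image under $G^{j-1}$ of the initial law of $u+\eta$, which has a density. For a map of type $n$, almost every point enters the bands. On each band, $G^{2^n}$ has a mixing invariant probability equivalent to length [12, 17]. The laws therefore converge along each residue class of $j$ modulo $2^n$. If all the mass starts in one band, the limiting means lie in $2^n$ disjoint intervals, so they are distinct. ∎

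## IV. Discussion

The lag and the chaos have a common cause. A unit is most sensitive to the bath as it passes the fold. The slow rise of the bath lengthens the unit's cycle, and the bath's jump shortens it. The two effects balance when the unit reaches the fold just before the bath jumps. A timing error is then multiplied by $1-r$ in each cycle, so stronger coupling overcorrects it. The logarithm in $G$ comes from the exponential repulsion along the canard. On the resulting attractors each unit still jumps once per bath period, while the time and height of the jump vary chaotically on the scale $\varepsilon$.

Much stronger coupling removes the chaos, for every $\varepsilon>0$. Take nonnegative concentrations with $x_b\ge q$, conditions that the flow preserves. Put $e_1=x-x_b$ and $e_2=y-y_b$. Since $g$ increases,

$$\frac d{dt}\Big(f\varepsilon e_1^2+\tfrac12e_2^2\Big)\le-2f(\varepsilon C-1)e_1^2+f\big(1-2g(x_b)\big)e_1e_2-e_2^2.$$

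As $0\le g(x_b)<1$, this is negative definite when $\varepsilon C>1+f/8$. All units then synchronize in phase with the bath. For the parameters of [1], $C>31.6$ suffices.

The estimate $\rho(0)=O(\sqrt\varepsilon)$ in the proof of Lemma 2 locates our regime at

$$f=f_0-\varepsilon(1+g_0V_0')V_0/x_0+o(\varepsilon).$$

For $q=0.017$ this is about $2.24-3.25\varepsilon$. At $\varepsilon=0.04$ it gives $2.11$, close to the value $2.1$ used in [1].

Theorems 1–3 are nevertheless asymptotic, and they do not certify the value $\varepsilon=0.04$. The couplings reported in [1] for periods four and two have ratio $1.55$, against the limiting threshold ratio $r_2/2\approx1.20$. Our attractors describe units that start near the lagged state. We do not prove Feigenbaum scaling for the doublings. At fixed $\varepsilon$, we show that the collective period $N$ is a multiple of $2^n$; the exact value $2^n$ is proved in the limit of Theorem 3(b).

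## V. Conclusions

For every canard cycle without head at the lower fold, an Oregonator driven by its own copy reduces to the Gompertz map at couplings of order $C_*$. This reduction proves the lagged synchronization, period doubling, chaos and regular collective motion observed in [1], in the slow–fast limit. It also determines the lag and the coupling scale, and gives limiting thresholds $2$, $r_2$ and $r_m$ that are independent of the kinetic parameter $q$ and of the size of the cycle.
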